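\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Arh}{Arhangel'ski\u{\i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Exh}{\operatorname{Exh}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title[Sheaf amalgamations modulo an ideal]{Sheaf amalgamations modulo an ideal and bounded Borel images}
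\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban and Zdomskyy proved, under a zero-dimensionality assumption on $X$, that \Arh{}'s property $\alpha_1$ for $C_p(X)$ amounts to the boundedness of all Borel images of $X$ in $\NN$. We extend this theorem to sheaves that converge modulo an ideal $\cI$ and are amalgamated by discarding sets from an ideal $\cJ$. The space and the ideal $\cI$ are arbitrary, with Baire sets in place of Borel sets, and $\cJ$ only needs the Baire property. This hypothesis is optimal, and the theorem for all ideals is independent of ZFC.

We then characterize the ideal convergence property of Jasinski and Rec\l{}aw for all analytic and coanalytic ideals. In particular, we identify the spaces on which statistical convergence of continuous functions implies convergence along one set of density one, and we remove the nonpathology assumption from the Jasinski--Rec\l{}aw measure zero theorem.
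\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is a nonempty topological space. No separation axiom is assumed, but the reader may safely think of a set of reals. The \emph{Baire sets} form the $\sigma$-algebra generated by the zero sets of continuous real-valued functions. A map from $X$ to a separable metrizable space is \emph{Baire} if preimages of open sets are Baire sets, and its range is then a \emph{Baire image} of $X$. If $X$ is perfectly normal, or if its open sets are countable unions of clopen sets, then ``Baire'' means ``Borel''. We write $C_p(X)$ and $B_p(X)$ for the spaces of continuous and of Baire real-valued functions, with the pointwise topology. Convergence of functions is always pointwise.

Let $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. \emph{Almost all} means all but finitely many. A set $Y\sbst\NN$ is \emph{bounded} if there is $g\in\NN$ such that each $y\in Y$ satisfies $y(n)\le g(n)$ for almost all $n$. A space is \emph{$\alpha_1$}, in the sense of \Arh{}, if from countably many sequences converging to the same point (a \emph{sheaf}) one can remove finitely many terms each, so that the union of what remains converges to that point. Building on work of Bukovsk\'y--Rec\l{}aw--Repick\'y \cite{BRR}, Scheepers \cite{Sch}, Sakai \cite{Sak} and Bukovsk\'y--Hale\v{s} \cite{BH}, Tsaban and Zdomskyy proved the following.

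\begin{thm}[Tsaban--Zdomskyy \cite{TZ}]\label{TZ}
Suppose that the open subsets of $X$ are countable unions of clopen sets. Then $C_p(X)$ is $\alpha_1$ exactly when all Borel images of $X$ in $\NN$ are bounded.
\end{thm}

Bukovsk\'y and \v{S}upina \cite{BS} found another proof, for perfectly normal spaces. It is also known that $\alpha_1$ may be relaxed to Nyikos's property $\alpha_{1.5}$ (Sakai; see \cite{TZ2}). We relax instead the two finiteness requirements in the definition of $\alpha_1$, the one implicit in convergence and the one imposed on the removed sets.

An \emph{ideal} on a countably infinite set $D$ is a proper subfamily of $P(D)$ that contains the finite sets and is closed under subsets and finite unions. Unless indicated otherwise, $D=\N$. The smallest ideal is denoted $\Fin$. Topological notions for ideals refer to the Cantor space $P(D)$. We write $A\as B$ if $A\sm B$ is finite, and say that $B$ \emph{bounds} a family $\cA$ if $A\as B$ for all $A\in\cA$. A subset of an ideal $\cI$ is \emph{bounded} if it has a bound in $\cI$, and $\cI$ is a \emph{P-ideal} if its countable subsets are bounded.

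Functions $f_d$, $d\in D$, \emph{$\cI$-converge} to $0$ if $\{d:|f_d(x)|\ge\eps\}\in\cI$ for all $x\in X$ and $\eps>0$. They \emph{converge to $0$ off $B$} if $B$ bounds all these sets. For ideals $\cI$ and $\cJ$, consider the following property of $C_p(X)$ or $B_p(X)$.
\begin{description}
\item[$\alpha_1(\cI,\cJ)$] Whenever $(f^n_m)_{m\in\N}$ $\cI$-converges to $0$ for each $n$, there are sets $B_n\in\cJ$ such that the family $(f^n_m:n\in\N,\ m\notin B_n)$ converges to $0$.
\end{description}
Thus $\alpha_1(\Fin,\Fin)$ is $\alpha_1$.\footnote{By homogeneity, only sheaves at $0$ matter. Repetitions are harmless: adding suitable constants $c^n_m\in(0,1/(n+m))$ makes the functions distinct and nonzero, and affects none of the convergence statements.} Call a set $Y\sbst\cI^\N$ \emph{$\cJ$-bounded} if there are $B\in\cJ$ and $g\in\NN$ such that each $A\in Y$ satisfies
\[
A(n)\sbst B\cup[g(n)]\quad\text{for almost all }n.
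\]

Our main result, Theorem \ref{main}, states that if $\cJ$ has the Baire property, then for every ideal $\cI$ and every space $X$,
\begin{quote}
\emph{$C_p(X)$ is $\alpha_1(\cI,\cJ)$ if, and only if, each Baire image of $X$ in $\cI^\N$ is $\cJ$-bounded.}
\end{quote}
The case $\cI=\cJ=\Fin$ is Theorem \ref{TZ} with no assumption on $X$. Enlarging $\cJ$ gives the same conclusion from a weaker hypothesis. In fact, it suffices to retain from each sequence a subsequence of positive lower density. Enlarging $\cI$ as well leads to new classes of spaces.

The assumption on $\cJ$ cannot be improved. If the dominating number $\mathfrak d$ is $\aleph_1$, the equivalence fails for \emph{every} pair in which $\cJ$ lacks the Baire property, except for the pairs where both sides are always false. In Laver's model it holds for all pairs (Theorem \ref{optimal}).

Single sequences were considered by Jasinski and Rec\l{}aw \cite{JR1,JR2}. A space $X$ has the \emph{$\cI$-convergence property} if each sequence in $C_p(X)$ that $\cI$-converges to $0$ converges to $0$ off some member of $\cI$. They showed that separable metrizable spaces with this property are small in various senses, for example perfectly meager when $\cI$ is the ideal of sets of density zero. Let $\emptyset\times\cI$ be the ideal of subsets of $\N\times\N$ whose vertical sections are all in $\cI$. For the ideal $\emptyset\times\Fin$, the property was characterized in \cite{TZ}. We characterize it for all analytic and coanalytic ideals (Theorem \ref{single}), and this range is optimal in the projective hierarchy. Among the nontrivial properties obtained there are a strongest and a weakest one. In Section \ref{apps} we determine which ideals yield each of them.

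A different ideal version of $\alpha_1$, in which the amalgamation need only converge modulo $\cJ$, was introduced by Bukovsk\'y, Das and \v{S}upina \cite{BDS} in connection with ideal quasi-normal convergence; see also \cite{Rep}. Here the amalgamation converges in the ordinary sense.

\section{A characterization of spaces with bounded Baire images}

Say that $X$ has the \emph{gap property} if for all continuous $u_n\colon X\to[0,1]$, $n\in\N$, there are $\eps_n>0$ such that each $x\in X$ satisfies $u_n(x)\notin(0,\eps_n)$ for almost all $n$. This is a real-valued form of the condition on continuous images in $(\N\cup\{\infty\})^\N$ from the last section of \cite{TZ}, and the equivalence below extends the result of that section. The final assertion is what will allow us to handle arbitrary ideals.

\begin{thm}\label{gap}
The following are equivalent:
\begin{enumerate}
\item $X$ has the gap property.
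\item Each Baire image of $X$ in $\NN$ is bounded.
\end{enumerate}
If these conditions hold, then for all $f_n\in B_p(X)$, $n\in\N$, there are $g_n\in C_p(X)$ such that $f_n-g_n$ converges to $0$.
\end{thm}

\begin{proof}
$(2\Impl1)$ Let $\Psi(x)(n)=\lceil1/u_n(x)\rceil$ if $u_n(x)>0$, and $\Psi(x)(n)=1$ otherwise. If $g$ bounds $\Psi[X]$, take $\eps_n=1/g(n)$.

$(1\Impl2)$ Assume the gap property for the rest of the proof.

\begin{lem}\label{zero}
For each countable family $(Z_d)_{d\in D}$ of zero sets, there are continuous $v_d\colon X\to[0,1]$ such that, for each $x$, $v_d(x)=\chi_{Z_d}(x)$ for almost all $d$.
\end{lem}

\begin{proof}
Write $Z_d=u_d^{-1}(0)$ with $u_d\colon X\to[0,1]$ continuous. Take numbers $\eps_d$ as in the gap property, and let $v_d=\max\{0,1-u_d/\eps_d\}$.
\end{proof}

\begin{lem}\label{distr}
For each $n$, let $Z^n_1\sbst Z^n_2\sbst\cdots$ be zero sets with union $X$. There is $g\in\NN$ such that each $x$ belongs to $Z^n_{g(n)}$ for almost all $n$.
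\end{lem}

\begin{proof}
Apply Lemma \ref{zero} to the doubly indexed family to get functions $v^n_m$, and put $u_n=\sum_m2^{-m}v^n_m$. For each $x$ and almost all $n$,
\[
u_n(x)=2^{1-k},\quad\text{where }k=\min\{m:x\in Z^n_m\}.
\]
Take numbers $\eps_n$ for the functions $u_n$, and choose $g$ with $2^{1-g(n)}\le\eps_n$.
\end{proof}

The next step follows \cite[Theorem 5.2]{BRR}. Call a set \emph{ambiguous} if both it and its complement are countable unions of zero sets. The ambiguous sets form an algebra containing the zero sets. Given ambiguous sets $A_n$, write $A_n=\bigcup_mF^n_m$ and $X\sm A_n=\bigcup_mH^n_m$ as increasing unions of zero sets. Lemma \ref{distr}, applied to the sets $F^n_m\cup H^n_m$, yields zero sets $F_n=F^n_{g(n)}\sbst A_n$ such that
\begin{equation}\label{approx}
\text{for each $x$,}\quad\chi_{F_n}(x)=\chi_{A_n}(x)\text{ for almost all }n.
\end{equation}
Hence
\[
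\bigcap_nA_n=\bigcup_k\Bigl(\bigcap_{n<k}A_n\cap\bigcap_{n\ge k}F_n\Bigr)
\]
is a countable union of zero sets, and so is its complement. It follows that all Baire sets are ambiguous.

Let $\Psi\colon X\to\NN$ be Baire. For each $n$, we can now write $X$ as an increasing union of zero sets $Z^n_m$ such that $\Psi(x)(n)\le m$ on $Z^n_m$. By Lemma \ref{distr}, $\Psi[X]$ is bounded.

For the final assertion, use (2) to find $b\in\NN$ such that, for each $x$, $|f_n(x)|\le b(n)$ for almost all $n$. For integers $i$ with $|i|\le nb(n)$, let
\[
A_{n,i}=\{x:i/n\le f_n(x)<(i+1)/n\}.
\]
By \eqref{approx} and Lemma \ref{zero}, there are continuous $v_{n,i}$ such that, for each $x$, $v_{n,i}(x)=\chi_{A_{n,i}}(x)$ for almost all pairs $(n,i)$. Put $g_n=\sum_i(i/n)v_{n,i}$. Then, for each $x$, $|f_n(x)-g_n(x)|<1/n$ for almost all $n$.
\end{proof}

\begin{rem}
For general spaces, Baire images cannot be replaced by Borel images. The one-point compactification of a discrete space of size continuum has only countable Baire images in $\NN$, but all of its subsets are Borel.
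\end{rem}

\section{Amalgamations modulo an ideal}

We use the Baire property through the following classical result.

\begin{thm}[Jalali-Naini, Talagrand \cite{Tal}]\label{tal}
An ideal $\cJ$ on $D$ has the Baire property if, and only if, $D$ can be partitioned into nonempty finite sets so that no member of $\cJ$ contains infinitely many of them.
\end{thm}

\begin{thm}\label{main}
Let $\cI$ and $\cJ$ be ideals, and assume that $\cJ$ has the Baire property. For each space $X$, the following are equivalent:
\begin{enumerate}
\item $C_p(X)$ is $\alpha_1(\cI,\cJ)$.
\item $B_p(X)$ is $\alpha_1(\cI,\cJ)$.
\item Each Baire image of $X$ in $\cI^\N$ is $\cJ$-bounded.
\end{enumerate}
For an arbitrary ideal $\cJ$, conditions \textup{(2)} and \textup{(3)} are equivalent, and imply that each Baire image of $X$ in $\NN$ is bounded.
\end{thm}

\begin{proof}
$(2\Impl1)$ is trivial. For $(1\Impl2)$, we first isolate a configuration that yields the gap property.

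\begin{lem}\label{fan}
Let $\cI'$ be an ideal on $D$, and let $\cJ'\sbst P(D)$. Suppose that $E^n_m$, $n,m\in\N$, are pairwise disjoint finite subsets of $D$ such that:
\begin{enumerate}
\item[(a)] $\bigcup_nE^n_{h(n)}\in\cI'$ for each $h\in\NN$.
\item[(b)] For each $B\in\cJ'$ and each $n$, $E^n_m\not\sbst B$ for almost all $m$.
\end{enumerate}
If each family in $C_p(X)$ that $\cI'$-converges to $0$ converges to $0$ off a member of $\cJ'$, then $X$ has the gap property.
\end{lem}

\begin{proof}
Fix continuous $\theta_m\colon[0,1]\to[0,1]$ equal to $1$ on $[2^{-m},2^{1-m}]$ and to $0$ outside $(2^{-m-1},2^{2-m})$. At each point, at most three of these functions are nonzero. Given continuous $u_n\colon X\to[0,1]$, let $f_d=\theta_m\circ u_n$ for $d\in E^n_m$, and $f_d=0$ for the remaining $d$. For each $x$, the set $\{d:f_d(x)\ne0\}$ is covered by three sets as in (a). Thus the family $\cI'$-converges to $0$, and so it converges to $0$ off some $B\in\cJ'$.

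By (b), there is $g\in\NN$ with $E^n_m\not\sbst B$ for all $m>g(n)$. If $0<u_n(x)<2^{-g(n)}$, then $\theta_m(u_n(x))=1$ for some $m>g(n)$, and hence $f_d(x)=1$ for some $d\in E^n_m\sm B$. Distinct $n$ give distinct $d$, so for each $x$ this happens for only finitely many $n$.
\end{proof}

Assume (1), and let $\{P_m:m\in\N\}$ be a partition for $\cJ$ as in Theorem \ref{tal}. Lemma \ref{fan} applies with $\cI'=\emptyset\times\cI$, $\cJ'=\emptyset\times\cJ$ and $E^n_m=\{n\}\times P_m$. Thus $X$ has the gap property.

For each $n$, let $(f^n_m)_m$ be a sequence of Baire functions $\cI$-converging to $0$. By Theorem \ref{gap}, there are continuous $g^n_m$ such that the whole family $(f^n_m-g^n_m:n,m\in\N)$ converges to $0$. Each sequence $(g^n_m)_m$ then $\cI$-converges to $0$, and the sets $B_n$ that (1) provides for these sequences also work for the original ones. This proves (2).

The rest of the proof does not use the Baire property.

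$(2\Impl3)$ First let $\Phi\colon X\to\NN$ be Baire. Put $f^n_m(x)=1$ if $m\le\Phi(x)(n)$, and $f^n_m(x)=0$ otherwise. If the sets $B_n$ are given by (2), then $n\mapsto\min(\N\sm B_n)$ bounds $\Phi[X]$. Thus the Baire images of $X$ in $\NN$ are bounded.

Now let $\Psi\colon X\to\cI^\N$ be Baire. The Baire functions
\begin{equation}\label{code}
f_m(x)=\sup\bigl(\{0\}\cup\{1/n:m\in\Psi(x)(n)\}\bigr)
\end{equation}
$\cI$-converge to $0$, because $\{m:f_m(x)\ge1/n\}=\bigcup_{i\le n}\Psi(x)(i)$. By (2), they converge to $0$ off some $B\in\cJ$. All sets $\Psi(x)(n)\sm B$ are then finite. Let $g$ bound the image of the Baire map given by $\Phi(x)(n)=\max(\{1\}\cup(\Psi(x)(n)\sm B))$. Then $B$ and $g$ witness that $\Psi[X]$ is $\cJ$-bounded.

$(3\Impl2)$ Given sequences $(f^n_m)_m$ of Baire functions, each $\cI$-converging to $0$, define a Baire map $\Psi\colon X\to\cI^\N$ by
\[
\Psi(x)(n)=\Bigl\{m:\max_{i\le n}|f^i_m(x)|\ge1/n\Bigr\}.
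\]
Take $B$ and $g$ as in (3), and let $B_n=B\cup[g(n)]$. Fix $x$ and $\eps>0$. Choose $N\ge1/\eps$ such that $\Psi(x)(n)\sbst B_n$ for all $n\ge N$. If $n\ge N$ and $m\notin B_n$, then $|f^n_m(x)|<\eps$. If $n<N$, the same holds for all $m\notin B_N$, and $B_N\sm B_n$ is finite. Thus $|f^n_m(x)|<\eps$ for almost all pairs $(n,m)$ with $m\notin B_n$.
\end{proof}

\begin{cor}\label{fin}
For each space $X$ and each ideal $\cJ$ with the Baire property, the following are equivalent:
\begin{enumerate}
\item $C_p(X)$ is $\alpha_1$.
\item $C_p(X)$ is $\alpha_1(\Fin,\cJ)$.
\item Whenever sequences $(f^n_m)_m$, $n\in\N$, in $C_p(X)$ converge to $0$, there are sets $M_n$ of positive lower density such that $(f^n_m:n\in\N,\ m\in M_n)$ converges to $0$.
\item Each Baire image of $X$ in $\NN$ is bounded.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly, (1) implies (2) and (3). Theorem \ref{main} gives $(2\Impl4)$. By taking maxima, (4) implies that Baire images in $\Fin^\N$ are $\Fin$-bounded, and hence implies (1). For $(3\Impl4)$, use Theorem \ref{gap} and Lemma \ref{fan}, with $\cI'=\emptyset\times\Fin$, with $E^n_m=\{n\}\times[m!,(m+1)!)$, and with $\cJ'$ the family of sets whose vertical sections all have upper density less than $1$.
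\end{proof}

\section{Single sequences}

If $\cI$ is not a P-ideal, then no space has the $\cI$-convergence property: use \eqref{code} with a constant map $\Psi$ whose value lists an unbounded countable subset of $\cI$. We therefore consider P-ideals only. Call an ideal \emph{trivial} if it is bounded by one of its members.

A \emph{lower semicontinuous submeasure} is a monotone, subadditive function $\ph\colon P(\N)\to[0,\infty]$, finite on finite sets, with $\ph(\emptyset)=0$ and $\ph(A)=\sup_k\ph(A\cap[k])$. By Solecki's theorem \cite{Sol}, each analytic P-ideal has the form
\[
\Exh(\ph)=\{A:\lim_k\ph(A\sm[k])=0\}
\]
for such a function $\ph$. Since $\ph$ is countably subadditive,
\begin{equation}\label{sum}
\text{if the sets $F_n$ are finite and }\sum_n\ph(F_n)<\infty,\text{ then }\bigcup_nF_n\in\Exh(\ph).
\end{equation}

\begin{thm}\label{single}
Let $\cI$ be an analytic or coanalytic P-ideal. For each space $X$, the following are equivalent:
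\begin{enumerate}
\item $X$ has the $\cI$-convergence property.
\item Each sequence in $B_p(X)$ that $\cI$-converges to $0$ converges to $0$ off a member of $\cI$.
\item Each Baire image of $X$ in $\cI$ is bounded.
\end{enumerate}
If $\cI$ is nontrivial, they are also equivalent to:
\begin{enumerate}
\item[(4)] $C_p(X)$ is $\alpha_1(\cI,\cI)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin by reducing the coanalytic case to the analytic one. We know of no reference for the next lemma. Its proof combines the countable generation idea of \cite{Sol,Tod} with the rank analysis of Hechler trees \cite{BD,Mil}.

\begin{lem}\label{coan}
Each coanalytic P-ideal $\cI$ is $F_{\sigma\delta}$.
\end{lem}

\begin{proof}
We may assume that $\cI\ne\Fin$. Let $\cE$ be the set of nonempty finite subsets of $\N$. Call $\cL\sbst\cE$ \emph{negligible} if for each $A\in\cI$ there is $k$ such that $A\sm[k]$ contains no member of $\cL$. Negligible families are closed under subsets and finite unions. Each family $\cE_k=\{E:\min E\le k\}$ is negligible, and $\cE$ is not.

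It suffices to find a countable collection $\scrC$ of negligible families such that every negligible family is contained in one of them. Indeed, suppose that $C\notin\cI$. Theorem \ref{tal}, applied to $\cI\cap P(C)$, gives a negligible partition of $C$. Consequently,
\[
\cI=\{C:(\forall\cL\in\scrC)(\exists k)(\forall E\in\cL)\ E\not\sbst C\sm[k]\},
\]
and this set is $F_{\sigma\delta}$.

By a \emph{tree with stem $s$} we mean a tree $T$ of finite sequences from $\cE$ such that $s\in T$, all nodes of $T$ are comparable with $s$, and for each $t\in T$ extending $s$ (possibly $t=s$) the family
\[
\cL(T,t)=\{E:t^\frown E\notin T\}
\]
is negligible. The sets $[T]$ of branches of such trees are nonempty, and form a base for a topology $\tau$ on $\cE^\N$ that refines the product topology.

The map $\pi(z)=\bigcup_i(z(i)\sm[i])$ from $\cE^\N$ to $P(\N)$ is continuous in the product topology, so $W=\pi^{-1}[\cI]$ is coanalytic. In every topological space, the sets with the Baire property are closed under the Souslin operation \cite[29.14]{Kec}. Thus $W$ has the Baire property in $\tau$. It follows that there are a tree $T_0$ and $\tau$-dense open sets $U_j$ such that $G=[T_0]\cap\bigcap_jU_j$ is either contained in $W$ or disjoint from it.

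For each $j$, define a rank $\rho_j$ on finite sequences. Let $\rho_j(s)=0$ if there is a tree $T_{j,s}$ with stem $s$ and $[T_{j,s}]\sbst U_j$, and in this case fix one. Otherwise, recursively, $\rho_j(s)$ is the least ordinal $\alpha$ for which $\{E:\rho_j(s^\frown E)<\alpha\}$ is not negligible. Denote this nonnegligible family by $\cG_{j,s}$.

Every $s$ receives a rank. If not, the sequences reachable from $s$ through unranked sequences determine a tree $T$ with stem $s$. By density, there is a tree $T'$ with $[T']\sbst[T]\cap U_j$. Its stem extends $s$, lies in $T$ and has rank $0$, a contradiction.

Let $\scrC$ consist of the finite unions of the families $\cE_k$, $\cL(T_0,t)$ and $\cL(T_{j,s},t)$, where $t$ ranges over the nodes extending the respective stem. Consider the following construction of a point $z$. Start at the stem of $T_0$, and declare $T_0$ \emph{active}. At a node $t$, a set $E$ is \emph{allowed} if $\min E>|t|+1$ and $t^\frown E$ belongs to all active trees. There will be only finitely many active trees at each moment, so the sets that are not allowed form a member of $\scrC$. In round $j$, append allowed sets that decrease $\rho_j$, until a node $s$ with $\rho_j(s)=0$ is reached. Then declare $T_{j,s}$ active and append any allowed set, the \emph{free move} of this round. However the choices are made, $z\in G$ and $\pi(z)=\bigcup_iz(i)$.

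The countably many families $\cE\sm\cL$ and $\cG_{j,s}\sm\cL$, for $\cL\in\scrC$, are not negligible. Choose a witness in $\cI$ for each of them, and let $A\in\cI$ bound these witnesses. Then $A$ contains a member of each of the families, so the construction can be carried out with subsets of $A$. This gives a point of $G\cap W$, and therefore $G\sbst W$.

If a negligible family $\cL$ were contained in no member of $\scrC$, all free moves could be taken from $\cL$. Then $\pi(z)\in\cI$ would contain members of $\cL$ with arbitrarily large minima, which is impossible.
\end{proof}

We may thus write $\cI=\Exh(\ph)$.

$(2\Impl3)$ Given a Baire map $\Psi\colon X\to\cI$, apply (2) to $f_m(x)=\chi_{\Psi(x)}(m)$.

$(3\Impl2)$ For each $n$, take a bound in $\cI$ for the sets $\{m:|f_m(x)|\ge1/n\}$, $x\in X$. Then bound these countably many bounds.

The implications $(2\Impl1)$ and $(4\Impl1)$ are clear. If $\cI$ is trivial, (3) always holds, and we are done. Assume that $\cI$ is nontrivial and that (1) holds.

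Let $D_n=\{d:\ph(\{d\})\le2^{-n}\}$. This set bounds $\cI$, so $D_n\notin\cI$. Choose $\delta_n\in(0,2^{-n}]$ with $\ph(D_n\sm[k])>\delta_n$ for all $k$. A minimal finite subset of $D_n\sm[k]$ of submeasure greater than $\delta_n$ has submeasure at most $2^{1-n}$. We can therefore choose pairwise disjoint finite sets $E^n_m$ with
\[
\delta_n<\ph(E^n_m)\le2^{1-n}.
\]
For $\cI'=\cJ'=\cI$, the upper bound and \eqref{sum} give (a) of Lemma \ref{fan}, and the lower bound gives (b). Thus $X$ has the gap property, and (2) follows from (1) by the final assertion of Theorem \ref{gap}.

Finally, the proof of $(2\Impl3)$ in Theorem \ref{main}, with $\cJ=\cI$, uses only the present condition (2) and the boundedness of Baire images in $\NN$. Both are now available, and (4) follows.
\end{proof}

\section{Applications}\label{apps}

In this section, $\cI=\Exh(\ph)$ is a nontrivial analytic P-ideal. By Theorems \ref{main} and \ref{single}, each space with the $\cI$-convergence property has bounded Baire images in $\NN$.

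\subsection{Statistical convergence and slaloms}

A \emph{slalom of width $h\in\NN$} is a sequence of sets $S(n)\sbst\N$ with $|S(n)|\le h(n)$. It \emph{captures} $y\in\NN$ if $y(n)\in S(n)$ for almost all $n$. Call $X$ \emph{localized} if for each Baire image of $X$ in $\NN$ there is a slalom of width $h(n)=n$ capturing all of its elements. By a theorem of Bartoszy\'nski, the least size of a set of reals that is not localized is $\add(\cN)$, the additivity of Lebesgue measure \cite{Bar}.

Call $\ph$ \emph{clustered} if for each $\eps>0$ there is $\delta>0$ with the following property: for each $K$ there is $R$ such that, among any $R$ finite sets of submeasure at most $\delta$ (repetitions allowed), there are $K$ whose union has submeasure at most $\eps$.

The codings in the next proof adapt Tukey reductions of Todor\v{c}evi\'c \cite{Tod} and Fremlin \cite{Fre}; see also \cite{Bar,HH}. They produce Baire maps, and Theorem \ref{single} makes them applicable to a property of continuous functions.

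\begin{thm}\label{slalom}
Each localized space has the $\cI$-convergence property. If $\ph$ is not clustered, the converse holds as well.
\end{thm}

\begin{proof}
Let $X$ be localized, and let $\Psi\colon X\to\cI$ be Baire. Choose $k_1(x)<k_2(x)<\cdots$ recursively and minimally with $\ph(\Psi(x)\sm[k_n(x)])\le2^{-n}$. Put $F_n(x)=\Psi(x)\cap(k_n(x),k_{n+1}(x)]$. Coding finite sets by numbers, we obtain families $S(n)$ of at most $n$ finite sets such that, for each $x$, $F_n(x)\in S(n)$ for almost all $n$. Discard from $S(n)$ all sets of submeasure greater than $2^{-n}$. By \eqref{sum}, the set $\bigcup_n\bigcup S(n)$ is in $\cI$, and it bounds $\Psi[X]$. Apply Theorem \ref{single}.

Now let $\eps$ witness that $\ph$ is not clustered. There are $K_1<K_2<\cdots$ such that, for each $n$, there are arbitrarily long lists of finite sets of submeasure at most $\min\{2^{-n},\eps/2\}$ in which any $K_n$ terms have a union of submeasure greater than $\eps$. At the cost of replacing the last $\eps$ by $\eps/2$, the sets can be taken disjoint from any given $[k]$: pass to a sublist with a common trace on $[k]$, and delete that trace.

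Assume that $X$ has the $\cI$-convergence property, and let $\Psi\colon X\to\NN$ be Baire. Let $\Phi(x)(n)\in\N$ code the first $K_{n+1}$ values of $\Psi(x)$, by a bijection between $\N^{K_{n+1}}$ and $\N$. Let $g$ bound $\Phi[X]$. Choose pairwise disjoint finite intervals $P_n$, and lists $E_{n,1},\dots,E_{n,g(n)}$ of subsets of $P_n$ as above. By \eqref{sum},
\[
x\mapsto\bigcup_nE_{n,\min\{\Phi(x)(n),g(n)\}}
\]
is a Baire map into $\cI$. By Theorem \ref{single}, its image has a bound $B\in\cI$.

Put $T(n)=\{i\le g(n):E_{n,i}\sbst B\}$. Then $T$ captures each $\Phi(x)$. For almost all $n$ we have $\ph(B\cap P_n)\le\eps/2$, and hence $|T(n)|<K_n$. For these $n$ and for $K_n\le j<K_{n+1}$, let $S(j)$ consist of the $j$th terms of the sequences coded in $T(n)$. Let $S(j)=\emptyset$ for the remaining $j$. Then $|S(j)|\le j$, and $S$ captures each $\Psi(x)$.
\end{proof}

\emph{Statistical convergence} is convergence modulo the ideal of sets of density zero.

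\begin{cor}
For each space $X$, the following are equivalent:
\begin{enumerate}
\item Each sequence in $C_p(X)$ that converges statistically to $0$ converges to $0$ along a single set of density one.
\item $X$ has the convergence property for the ideal $\{A:\sum_{a\in A}1/a<\infty\}$.
\item $X$ has the convergence property for every analytic P-ideal.
\item $X$ is localized.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{slalom}, it suffices to represent the ideals in (1) and (2) by submeasures that are not clustered. Let $\delta>0$.

For $\ph(A)=\sum_{a\in A}1/a$, there are infinitely many disjoint finite sets with values in $[\delta/2,\delta]$. The union of any $K>2/\delta$ of them has value greater than $1$.

The density zero ideal is given by $\ph(A)=\sup_{n\ge0}2^{-n}|A\cap[2^n,2^{n+1})|$. Let $K\ge\max\{2,1/\delta\}$ be a power of $2$. Given $R$, identify one of the intervals $[2^n,2^{n+1})$ with the set of functions $q\colon[R]\to[K]$. The $R$ sets $\{q:q(i)=1\}$ have submeasure $1/K$, and the union of any $K$ of them has submeasure $1-(1-1/K)^K>1/2$.
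\end{proof}

\subsection{Clustered submeasures}

The condition in Theorem \ref{slalom} is exact. The proof follows the preservation method of Judah and Shelah \cite{JS}.

\begin{thm}\label{forcing}
If $\ph$ is clustered, there is a forcing extension in which all subsets of $\Exh(\ph)$ of size $\aleph_1$ are bounded, and some $Y\sbst\NN$ of size $\aleph_1$ is not localized. In particular, $Y$ has the $\cI$-convergence property there.
\end{thm}

\begin{proof}
After forcing without adding reals, assume the Continuum Hypothesis. Let $Y$ be a scale, that is, a dominating family well-ordered by eventual dominance in type $\omega_1$. Each slalom captures only countably many members of $Y$.

For each rational $\eps>0$, fix $\delta(\eps)$ and a function $K\mapsto R_\eps(K)$ witnessing that $\ph$ is clustered. These remain witnesses in all extensions. They also work for infinite sets: one choice of $K$ indices works for infinitely many truncations of the sets, and $\ph$ is lower semicontinuous. Let $H\sbst\NN$ be countable, contain the identity, and be closed under $h\mapsto h+1$ and all maps $h\mapsto R_\eps\circ(h+1)$. Call a ccc extension \emph{good} if in it each slalom of width in $H$ captures only countably many members of $Y$.

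Consider Hechler forcing and the posets
\[
\mathbb Q_j=\{A\in\cI:\ph(A)<2^{-j}\},
\]
in which larger sets are stronger. Each of these posets is a countable union of pieces with the following property: among any $R(K)$ conditions in the piece, some $K$ have a common extension, where $R$ is the identity or one of the functions $R_\eps$. For Hechler forcing, take centered pieces. For $\mathbb Q_j$, take the sets $\{A\in\mathbb Q_j:\ph(A\sm s)\le\delta(\eps)\}$, where $s$ is finite and $\ph(s)+\eps<2^{-j}$. In particular, the posets are ccc.

They also preserve goodness. Let $\dot S$ name a slalom of width $h\in H$. For a piece $Q$, let $S_Q(n)$ be the set of numbers that some condition in $Q$ forces into $\dot S(n)$. Then $|S_Q(n)|<R(h(n)+1)$, so $S_Q$ has a width in $H$. If a condition in $Q$ forces that $\dot S$ captures $y\in Y$ from a specified index on, then $S_Q$ captures $y$. There are only countably many such $y$.

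Iterate these posets with finite support for $\omega_2$ steps, using each of them cofinally often. We check by induction that all stages are good. Successor stages were just treated, and no new reals appear at limits of uncountable cofinality. Let $\lambda=\sup_{i\in\N}\lambda_i$ with $\lambda_i<\lambda$. Suppose that at stage $\lambda$ there are a slalom $S$ of width $h\in H$ and $n_0$ such that
\[
Y'=\{y\in Y:(\forall n\ge n_0)\ y(n)\in S(n)\}
\]
is uncountable. Fix a name for $Y'$. Let $Y_i$ be the set of all $y$ forced into it by a condition of the generic filter with support below $\lambda_i$. Then $Y_i$ belongs to stage $\lambda_i$ and $Y'=\bigcup_iY_i$, so some $Y_i$ is uncountable. The sets $\{y(n):y\in Y_i\}$, $n\ge n_0$, determine a slalom of width $h$ that contradicts goodness at stage $\lambda_i$. Thus the final model is good, and $Y$ is not localized in it.

In the final model, let $\cA\sbst\cI$ have size $\aleph_1$. Its members all appear by some intermediate stage. For each $j$, let $B_j$ be the union of a later generic filter for $\mathbb Q_j$. Then $\ph(B_j)\le2^{-j}$. Moreover, $B_j$ bounds $\cA$, since any condition can absorb a tail of any member of $\cI$. A still later Hechler real gives an increasing $g\in\NN$ such that each $A\in\cA$ satisfies $A\sm[g(j)]\sbst B_j$ for almost all $j$. The set $\bigcup_j\bigl(B_j\cap(g(j),g(j+1)]\bigr)$ bounds $\cA$, and it is in $\cI$ by \eqref{sum}.
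\end{proof}

\begin{exam}
Let $\cI_0$ be the ideal of sets $A$ such that $|A\cap[k]|=O(k^\eps)$ for all $\eps>0$. It is given by the submeasure
\[
\ph(A)=\sup_n\frac{\log_2(1+|A\cap[2^{n-1},2^n)|)}{n},
\]
which is clustered with $\delta=\eps/2$. Indeed, given $K$, choose $n_0\ge(\log_2K)/\delta$. Among sufficiently many sets of submeasure at most $\delta$, some $K$ have the same trace on $[2^{n_0}]$. For their union, the $n$th quotient is at most $\delta$ if $n\le n_0$, and at most $\delta+(\log_2K)/n\le\eps$ otherwise.

Let $\add^*(\cI)$ be the least size of an unbounded subset of $\cI$. It equals $\add(\cN)$ for all tall summable and density ideals \cite{HH}, where \emph{tall} means that each infinite set has an infinite subset in the ideal. The ideal $\cI_0$ is tall, and by Theorem \ref{forcing} it is consistent that $\add(\cN)<\add^*(\cI_0)$. Submeasures of this kind appear in work of Louveau and Veli\v{c}kovi\'c \cite{LV}, and Brendle and Mej\'{\i}a \cite{BM} obtained a related separation for gaps in fragmented ideals.
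\end{exam}

\subsection{Measure zero}

At the other extreme, the $(\emptyset\times\Fin)$-convergence property says exactly that $C_p(X)$ is $\alpha_1$. Sierpi\'nski sets have this property \cite{JR1}, and they are not null. Jasinski and Rec\l{}aw \cite{JR2} proved that for all other nontrivial analytic P-ideals that are \emph{nonpathological} (given by a supremum of measures), sets with the convergence property have measure zero. We remove this restriction. Thus, under the Continuum Hypothesis, $\emptyset\times\Fin$ is up to isomorphism the only analytic ideal whose convergence property is equivalent to $\alpha_1$.

\begin{thm}
If $\cI$ is not isomorphic to $\emptyset\times\Fin$, then each $X\sbst\R$ with the $\cI$-convergence property is null for every nonatomic Borel probability measure on $\R$.
\end{thm}

\begin{proof}
Adding $\sum_{d\in A}2^{-d}$ to $\ph(A)$, assume that singletons have positive submeasure. Let $D_0=\N$ and $D_n=\{d:\ph(\{d\})\le2^{-n}\}$ for $n\ge1$. The layers $D_{n-1}\sm D_n$ partition $\N$, and each member of $\cI$ has finite intersection with each layer. If all sets with this property were in $\cI$, then by nontriviality infinitely many layers would be infinite, and $\cI$ would be isomorphic to $\emptyset\times\Fin$. Hence there is $C\notin\cI$ along which $\ph(\{d\})$ tends to $0$.

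We claim that there are $c>0$, pairwise disjoint finite sets $F_n$, and probability measures $\nu_n$ on $\Omega_n=\{E\sbst F_n:\ph(E)\le2^{-n}\}$, such that
\begin{equation}\label{half}
\nu_n\{E:E\sbst B\}\le1/2\quad\text{whenever }\ph(B)\le c.
\end{equation}

Suppose first that, for some $c>0$, each set $C\sm[k]$ carries a finitely supported probability measure giving mass at most $1/2$ to all sets of submeasure at most $c$. Choose such measures with disjoint supports $F_n\sbst D_n$, and let $\nu_n$ be the corresponding measures on singletons. Then \eqref{half} holds.

Otherwise, for each $n$ there is $k_n$ such that every finitely supported probability measure on $C\sm[k_n]$ gives mass greater than $1/2$ to some set of submeasure at most $2^{-n}$. As $C\notin\cI$, there are $c>0$ and disjoint finite sets $F_n\sbst C\sm[k_n]$ with $\ph(F_n)>c$. Apply von Neumann's minimax theorem to the incidence matrix of $F_n$ and $\Omega_n$. It yields $\nu_n$ with $\nu_n\{E:d\in E\}\ge1/2$ for all $d\in F_n$. A set of submeasure at most $c$ omits some $d\in F_n$, so \eqref{half} holds again.

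Let $\nu=\prod_n\nu_n$, and let $\mu$ be a nonatomic Borel probability measure on $\R$. There is a Borel map $x\mapsto(E_n(x))_n$ from $\R$ to $\prod_n\Omega_n$ that carries $\mu$ to $\nu$. By \eqref{sum} and Theorem \ref{single}, some $B\in\cI$ bounds the sets $\bigcup_nE_n(x)$, $x\in X$. Thus
\[
X\sbst\{x:E_n(x)\sbst B\text{ for almost all }n\}.
\]
Since $\ph(B\cap F_n)\le c$ for almost all $n$, the set on the right is $\mu$-null, by \eqref{half} and independence.
\end{proof}

\section{Ideals without the Baire property}

It remains to decide whether Theorem \ref{main} holds for all pairs of ideals. Call $(\cI,\cJ)$ \emph{admissible} if each countable subset of $\cI$ has a bound in $\cJ$. Examples are $(\Fin,\cJ)$ for any ideal $\cJ$, and $(\cJ,\cJ)$ for a P-ideal $\cJ$. If the pair is not admissible, constant functions of the form \eqref{code} show that condition (1) of Theorem \ref{main} fails for every space, and hence so do (2) and (3).

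\begin{thm}\label{optimal}
\mbox{}
\begin{enumerate}
\item Assume that $\mathfrak d=\aleph_1$. If $(\cI,\cJ)$ is admissible and $\cJ$ does not have the Baire property, then there is $X\sbst P(\N)$ such that $C_p(X)$ is $\alpha_1(\cI,\cJ)$ and $B_p(X)$ is not.
\item In Laver's model, the three conditions of Theorem \ref{main} are equivalent for all ideals $\cI,\cJ$ and all spaces $X$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We use a tower construction of the kind introduced by Galvin and Miller \cite{GM}. For $a\sbst\N$ and strictly increasing $h\in\NN$, let
\[
a^h=\{m:(\exists k\in a)\ m\le h(k)\text{ and }k\le h(m)\}.
\]
Each infinite set $a$ has an infinite subset $b$ with $b^h\in\cJ$. Indeed, the sets $\{k\}^h$ are finite and their minima tend to infinity. So $\N$ can be partitioned into finite intervals, each containing $\{k\}^h$ for some $k\in a$. By Theorem \ref{tal}, some member of $\cJ$ contains infinitely many of these intervals.

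Let $\{h_\alpha:\alpha<\omega_1\}$ be a dominating family of strictly increasing functions. Recursively choose infinite sets $x_\alpha$ such that $x_\alpha\as x_\beta$ for $\beta<\alpha$, $(x_\alpha)^{h_\alpha}\in\cJ$, and the increasing enumeration of $x_\alpha$ dominates $h_\alpha$. Let
\[
X=\Fin\cup\{x_\alpha:\alpha<\omega_1\}.
\]
Sending infinite sets to their enumerations, and finite sets to a fixed point, gives an unbounded Borel image of $X$ in $\NN$. By the last assertion of Theorem \ref{main}, $B_p(X)$ is not $\alpha_1(\cI,\cJ)$.

For each $n$, let $(f^n_m)_m$ be a sequence in $C_p(X)$ that $\cI$-converges to $0$. By admissibility, there is $B\in\cJ$ off which each of these sequences converges to $0$ at each point of $\Fin$. Using this and continuity, choose $1=k_1<k_2<\cdots$ such that for all $i$, all $s\sbst[1,k_i)$ and all $n\le i$:
\begin{enumerate}
\item[(a$_i$)] $|f^n_m(s)|<1/i$ whenever $m\ge k_{i+1}$ and $m\notin B$.
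\item[(b$_i$)] $|f^n_m(x)-f^n_m(s)|<1/i$ whenever $m<k_i$, $x\in X$ and $x\cap[1,k_{i+1})=s$.
\end{enumerate}
Let $P_i=[k_i,k_{i+1})$, and let $h(k)=k_{i+2}$ for $k\in P_i$. Take $\alpha$ such that $h_\alpha$ eventually dominates $h$, and put
\[
C=(x_\alpha)^{h_\alpha},\qquad B_n=B\cup C\cup[k_{n+1}]\in\cJ.
\]

Let $x\in X$ satisfy $x\as x_\alpha$. Let $i$ be sufficiently large, and let $m\in P_i\sm(B\cup C)$. Each $k\in P_{i-1}\cup P_i\cup P_{i+1}$ satisfies $m\le h(k)\le h_\alpha(k)$ and $k\le h(m)\le h_\alpha(m)$. As $m\notin C$, no such $k$ is in $x_\alpha$, and hence none is in $x$. Apply (a$_{i-1}$) and (b$_{i+1}$) to $s=x\cap[1,k_{i-1})$. We obtain
\[
|f^n_m(x)|<\frac2{i-1}\quad\text{for all }n<i.
\]
If $m\in P_i\sm B_n$, then $n<i$. In particular, each $i$ accounts for only finitely many pairs $(n,m)$ with $m\notin B_n$. Thus $(f^n_m(x):n\in\N,\ m\notin B_n)$ converges to $0$.

Only countably many points $y_1,y_2,\dots$ of $X$ remain. By admissibility, there is $B'\in\cJ$ off which each sequence converges to $0$ at each $y_j$. Enlarge $B_n$ by $B'$ and by a finite set, so that $|f^n_m(y_j)|<1/n$ for all $j\le n$ and $m\notin B_n$. The amalgamation now converges to $0$ on all of $X$.

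(2) Assume that $C_p(X)$ is $\alpha_1(\cI,\cJ)$. Members of $\cJ$ have infinite complements, so from each sequence of a countable sheaf we can choose an infinite subsequence in such a way that the union converges. This is \Arh{}'s property $\alpha_2$. Dow \cite{Dow} proved that in Laver's model all $\alpha_2$ spaces are $\alpha_1$. By Corollary \ref{fin} and Theorem \ref{gap}, $X$ has the gap property. This was the only use of the Baire property in the proof of Theorem \ref{main}.
\end{proof}

\begin{cor}
If $V=L$, then Theorem \ref{single} fails for some $\Delta^1_2$ P-ideal.
\end{cor}

\begin{proof}
The usual construction of a P-point, carried out along the canonical well-ordering of the reals of $L$, gives a $\Delta^1_2$ maximal P-ideal $\cJ$. Maximal ideals do not have the Baire property. The ideal $\emptyset\times\cJ$ is again a $\Delta^1_2$ P-ideal. For this ideal, conditions (1) and (2) of Theorem \ref{single} say that $C_p(X)$ and $B_p(X)$, respectively, are $\alpha_1(\cJ,\cJ)$. Apply Theorem \ref{optimal}(1).
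\end{proof}

Thus Theorem \ref{main} for unrestricted ideals is independent of ZFC, and if $\mathfrak d=\aleph_1$ then the Baire property of $\cJ$ is necessary as well as sufficient for every admissible pair. For single sequences, we do not know whether ZFC alone provides a P-ideal for which Theorem \ref{single} fails.

\end{document}
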